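\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Categorified projectors by orthogonalization]{Categorified Jones-Wenzl Projectors by Orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper and Krushkal proved that the Jones-Wenzl projector $p_n$ lifts to a
chain complex of Temperley-Lieb diagrams which is contractible under
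turnbacks. We give a short proof of their theorem over the same ground ring,
including the fact that the graded Euler characteristic converges to $p_n$.
The complex starts with the identity diagram, and each differential is a list
of generators for the maps to non-identity diagrams that annihilate the
preceding differential.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CK} Benjamin Cooper and Vyacheslav Krushkal lifted the Jones-Wenzl
projectors $p_n$ \cite{Jones,Wenzl} to chain complexes in Bar-Natan's
cobordism category, and used them to categorify the colored Jones polynomial
and quantum spin networks. These applications rest on one existence theorem.
For every $n$ there is a positively graded complex, called a \emph{universal
projector}, which begins with the identity diagram, contains no other copy of
it, and becomes contractible when a turnback is attached on either side. The
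$q$-degrees in their complex tend to infinity, so it has a graded Euler
characteristic, and this equals $p_n$.

The purpose of this note is to prove these statements by a simpler method.
Our model is a familiar piece of linear algebra: $p_n$ is what remains of the
identity diagram once it has been made orthogonal to the span $I$ of all the
other diagrams. Replacing the bilinear form by $\Hom$ turns each step of that
argument into a statement about a complex $P$. In the table below, $\I$
consists of the direct sums of non-identity diagrams.

\medskip
\begin{center}
\begin{tabular}{l@{\qquad}l}
\underline{Algebra} & \underline{Category}\\[3pt]
$p\in 1+I$ & $P_0=1$ and $P_k\in\I$ for $k>0$\\
$\langle p,y\rangle=0$ for $y\in I$ & $\Hom(P,Y)$ is exact for $Y\in\I$\\
$\langle pe_i,y\rangle=\langle p,ye_i\rangle$ &
 $\Hom(P\otimes e_i,Y)\cong\Hom(P,Y\otimes e_i)$\\
hence $pe_i=0$ & hence $P\otimes e_i\simeq 0$
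\end{tabular}
\end{center}
\medskip

\noindent
The first two rows are arranged by choosing generators of successive kernels,
as for a free resolution. The third is an isotopy, and the fourth follows
formally. If the generators are linearly independent over $\Z$, the
$q$-degrees increase automatically.

Several other constructions are known. The proof in \cite{CK} is an induction
on $n$, in which a sequence modeled on the Frenkel-Khovanov recursion is
thickened to a complex, simplified by Gaussian elimination, stabilized and
doubled. Lev Rozansky \cite{Roz} obtains the projector as a limit of complexes
of torus braids, using Reidemeister invariance and a theory of limits in the
homotopy category. He proves linear bounds on the $q$-degrees from both sides,
of which we recover the lower one. Igor Frenkel, Catharina Stroppel and Joshua
Sussan \cite{FSS} categorify $p_n$ by a derived functor on category
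$\mathcal O$.

The closest work, and the simplest earlier construction that we know of, is
due to Matthew Hogancamp \cite[Example 3.18]{Hog}. With arrows reversed to
match our conventions, it produces a bar complex
\[
1\to A\to A^{\otimes 2}\to A^{\otimes 3}\to\cdots,
\qquad A=qe_1\oplus\cdots\oplus qe_{n-1},
\]
whose differentials are alternating sums of saddles. For the turnback axiom
alone his argument is about as short as ours, and it is more explicit.
However, $qe_1$ is a summand of $A^{\otimes k}$ for every $k\geq 1$, so the
graded Euler characteristic of this complex diverges. To obtain $p_n$ from it
one must go on to cancel infinitely many summands and control the $q$-degrees
of what is left. The proof below has no such stage, and needs no formula for
the differential or the contracting homotopy. The first complex we write down
already has all of the required properties.

The tools we use are standard. Lemma \ref{step} constructs a left
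approximation in the sense of Auslander and Smal\o{} \cite{AS}, and iterating
it gives a resolvent in the sense of Enochs \cite{En}. The lemmas of section
\ref{background} go back to \cite{Kh,BN}. Projective resolutions underlie
\cite{FSS} and Rozansky's projector onto diagrams without through-strands
\cite{Roz2}, and Hogancamp points out the analogy between his construction and
a projective resolution in \cite{Hog}. Our contribution is the observation
that resolving the identity diagram directly proves the whole theorem. We have
not found this argument in the literature.

\section{The Temperley-Lieb Algebra and its Categorification}\label{background}

This section fixes notation, following \cite[Section 2]{CK}, and records two
well-known facts about cobordisms. The integer $n>0$ is fixed throughout.

\subsection{Jones-Wenzl Projectors}
By a \emph{diagram} we mean a crossingless matching, without circles, of $n$
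points on the top and $n$ points on the bottom of a rectangle. There are
finitely many diagrams, and they form a basis of the Temperley-Lieb algebra
$\TL_n$ over $\Z[[q]][q^{-1}]$. The product is stacking, with each circle
replaced by $q+q^{-1}$. The algebra is generated by the identity diagram $1$
and the turnbacks $e_1,\dots,e_{n-1}$, and the diagrams $D\neq 1$ span an
ideal $I$. The projector $p_n$ is characterized by
\begin{equation}\label{JW}
p_n\in 1+I,\qquad p_ne_i=e_ip_n=0\quad\text{for }0<i<n.
\end{equation}
Indeed, two solutions $p,p'$ satisfy $p=pp'=p'$.

Let $c(D,E)$ be the number of circles formed by gluing the diagrams $D$ and
$E$ along their $2n$ endpoints. The bilinear form of the introduction is
$\langle D,E\rangle=q^n(q+q^{-1})^{c(D,E)}$. It serves only as motivation.

\subsection{The Cobordism Category}
We write $\Cob(n)$ for the additive closure of Bar-Natan's dotted cobordism
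category \cite{BN}, in the form used in \cite{CK}. Its objects are finite
direct sums of shifted crossingless tangles $q^jT$. Its morphisms are matrices
of $\Z[\alpha]$-linear combinations of dotted cobordisms, modulo isotopy and
the following relations. A sphere with $0,1,2,3$ dots equals $0,1,0,\alpha$
respectively. A neck equals the sum of the two ways of cutting it and dotting
one of the new disks. A cobordism $S\colon q^iT\to q^jT'$ with $r$ dots has
degree zero when
\begin{equation}\label{degree}
j-i=n-\chi(S)+2r,
\end{equation}
and a factor of $\alpha$ counts as two dots.

\emph{All maps below have degree zero.} We write $\Hom(X,Y)$ for the group of
such maps, and $\HOM(X,Y)=\bigoplus_j\Hom(X,q^jY)$, which is a graded
$\Z[\alpha]$-module. Stacking is denoted by $\otimes$, and $\Kom(n)$ is the
category of complexes over $\Cob(n)$ that are bounded below, with
differentials $d_k\colon K_k\to K_{k+1}$.

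A circle is isomorphic to $q^{-1}\emptyset\oplus q\,\emptyset$ (delooping,
\cite{BN2}), so we may write every object as a sum of shifted diagrams $q^jD$.
Let $\I$ be the class of objects isomorphic to such a sum with every
$D\neq1$. For any object $Y$, both $Y\otimes e_i$ and $e_i\otimes Y$ lie in
$\I$, because each of their summands has a turnback.

\begin{lemma}[Morphism spaces]\label{homs}
Let $D$ and $E$ be diagrams.
\begin{enumerate}
\item $\HOM(D,E)$ is a free $\Z[\alpha]$-module of finite rank.
\item If $j\leq i$ then $\Hom(q^iD,q^jE)=0$, unless $i=j$ and $D=E$, in which
case it is $\Z\cdot\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of a cobordism from $D$ to $E$ consists of $c=c(D,E)$ circles.
Cutting a neck next to each circle and evaluating the closed components shows
that $\HOM(D,E)$ is spanned by the $2^c$ unions of $c$ disks with at most one
dot on each disk. These form a basis: the TQFT of the Frobenius algebra
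$V=\Z[\alpha][x]/(x^2-\alpha)$, with counit $1\mapsto0$, $x\mapsto1$, respects
the relations and sends them to a basis of $V^{\otimes c}$. This proves (1).

By \eqref{degree}, $\alpha^m$ times a basis element with $r$ dots has
$j-i=(n-c)+2r+4m$. Each circle passes through at least two of the $2n$
endpoints, so $c\leq n$, with equality only when $D=E$. In that case the
undotted basis element is the identity. This proves (2).
\end{proof}

\begin{lemma}[Turnbacks are self-adjoint]\label{adjoint}
For $e=e_i$ there are isomorphisms, natural in $X$,
\begin{align*}
\Hom(X\otimes e,Y)&\cong\Hom(X,Y\otimes e),\\
\Hom(e\otimes X,Y)&\cong\Hom(X,e\otimes Y).
\end{align*}
\end{lemma}

\begin{proof}
Slide $e$ along the boundary of a cobordism from the source to the target. In
formulas, $e\otimes e$ is $e$ with a disjoint circle. Let
$u\colon 1\to e\otimes e$ be the saddle together with the birth of this
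circle, and let $v\colon e\otimes e\to1$ be the reverse cobordism. Both have
$\chi=n$, hence degree zero. The composites $(v\otimes\id)(\id\otimes u)$ and
$(\id\otimes v)(u\otimes\id)$ are isotopic to $\id_e$, since in each of them
one saddle cancels the birth and the other cancels the death. So
$f\mapsto(f\otimes\id_e)(\id_X\otimes u)$ has the inverse
$g\mapsto(\id_Y\otimes v)(g\otimes\id_e)$. The second isomorphism is the
mirror image of the first.
\end{proof}

\section{Universal Projectors and the Main Theorem}

The following axioms, from \cite[Definition 3.1]{CK}, lift the conditions
\eqref{JW}.

\begin{definition}\label{axioms}
A \emph{universal projector} is a complex $P\in\Kom(n)$ with these properties.
\begin{enumerate}
\item The differential has degree zero, $P_k=0$ for $k<0$, and the summands of
$P_k$ have non-negative $q$-degree for $k>0$.
\item $P_0\cong1$, and $1$ is not a direct summand of $P_k$ for any $k>0$.
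\item $P\otimes e_i\simeq0$ and $e_i\otimes P\simeq0$ for $0<i<n$.
\end{enumerate}
\end{definition}

For a sum $X$ of shifted diagrams, let $[X]\in\TL_n$ be the corresponding sum
of the elements $q^jD$. The first sentence of the next theorem is the main
theorem of \cite{CK}. The rest says that $P$ categorifies $p_n$.

\begin{theorem}\label{main}
A universal projector $P\in\Kom(n)$ exists for every $n>0$. It can be chosen
so that for $k>0$ the object $P_k$ is a finite sum of shifted diagrams $q^jD$
with $D\neq1$ and $j\geq k$. The series $\sum_k(-1)^k[P_k]$ then converges
$q$-adically to $p_n$.
\end{theorem}

The axioms imply that $P\otimes P\simeq P$ and that $P$ is unique up to
homotopy \cite[Section 3]{CK}, so our complex can be used in all of the
applications given there. Neither fact is needed in the proof.

\section{The Second Projector}\label{example}

We illustrate the method for $n=2$. This section is not used later.

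The only non-identity diagram is $e=e_1$. If $x$ and $y$ denote dots on its
two arcs, then
\[
\HOM(e,e)=\Z[x,y]/\big((x-y)(x+y)\big),\qquad \alpha=x^2=y^2 .
\]
Every map from $1$ to a shift of $e$ factors through the saddle
$s\colon1\to qe$. The elements of $\HOM(e,e)$ that annihilate $s$ are the
multiples of $x-y$. Those that annihilate $x-y$ are the multiples of $x+y$,
and vice versa. Recording a generator at each stage gives
\[
1\xrightarrow{\ s\ }qe\xrightarrow{\,x-y\,}q^3e\xrightarrow{\,x+y\,}q^5e
\xrightarrow{\,x-y\,}q^7e\longrightarrow\cdots,
\]
which is the complex of \cite[Section 4.1]{CK}. For general $n$ we proceed in
the same way, but without computing the generators.

\section{Proof of the Main Theorem}

\subsection{Construction of the Complex}
Each differential is obtained from the preceding one by the following lemma.

\begin{lemma}\label{step}
For any map $d\colon X\to Y$ in $\Cob(n)$ there is a map $d'\colon Y\to Z$,
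where $Z$ is a finite sum of shifted non-identity diagrams, such that
\begin{enumerate}
\item[(a)] $d'd=0$;
\item[(b)] every $f\colon Y\to N$ with $N\in\I$ and $fd=0$ factors through
$d'$;
\item[(c)] for each $j$ and $D$, the components $Y\to q^jD$ of $d'$ are
linearly independent over $\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each diagram $D\neq1$ consider the graded $\Z[\alpha]$-module
\[
\{f\in\HOM(Y,D) : fd=0\}.
\]
Since $\Z[\alpha]$ is Noetherian, lemma \ref{homs}(1) shows that it is
generated by finitely many maps $Y\to q^jD$. The generators with a given $j$
span a free abelian group, and we replace them by a basis of that group. Let
$d'$ be the column of all these generators, for all $D\neq1$. Then (a) and (c)
hold. It suffices to check (b) for $N=q^jD$. In that case $f$ is a homogeneous
$\Z[\alpha]$-linear combination of the generators, so $f=gd'$, where $g$ is
the row of coefficients.
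\end{proof}

Set $P_k=0$ for $k<0$ and $P_0=1$, so that $d_{-1}=0$. For $k\geq0$ define
\[
d_k=(d_{k-1})'\colon P_k\to P_{k+1}.
\]
By (a), $P$ is a complex. By (b), the complex of abelian groups $\Hom(P,N)$ is
exact for every $N\in\I$.

\subsection{Verification of the Axioms}
We begin with the turnback axiom.

\begin{proposition}\label{turnbacks}
The complexes $P\otimes e_i$ and $e_i\otimes P$ are contractible.
\end{proposition}

\begin{proof}
Let $K=P\otimes e_i$, with differential $\partial$. For \emph{every} object
$Y$ the complex
\[
\Hom(K,Y)\cong\Hom(P,Y\otimes e_i)
\]
is exact, by lemma \ref{adjoint} and the fact that $Y\otimes e_i\in\I$. We use
this to build a contraction $h_k\colon K_k\to K_{k-1}$, starting from $h_k=0$
for $k\leq0$. Suppose that $\partial h_{k-1}+h_k\partial=\id$ on $K_{k-1}$, as
is trivially true for $k=0$. Then
\[
(\id-\partial h_k)\,\partial=\partial\,(\id-h_k\partial)
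=\partial\partial h_{k-1}=0 .
\]
Exactness for $Y=K_k$ gives $h_{k+1}$ with $\id-\partial h_k=h_{k+1}\partial$,
completing the induction. The same argument applies to $e_i\otimes P$.
\end{proof}

\begin{proposition}\label{growth}
The $q$-degree of every summand of $P_{k+1}$ exceeds the least $q$-degree in
$P_k$, for $k\geq0$. In particular, every summand $q^jD$ of $P_k$ has
$j\geq k$.
\end{proposition}

\begin{proof}
Let $f\colon P_k\to q^jD$ be a component of $d_k$. It is non-zero by (c).
Suppose that no summand of $P_k$ has $q$-degree less than $j$. By lemma
\ref{homs}(2), $f$ is given by integers $a_1,\dots,a_r$, not all zero, on the
copies of $q^jD$ in $P_k$, and it vanishes on the other summands. Since
$D\neq1$, this forces $k>0$. If $g_1,\dots,g_r$ are the components of
$d_{k-1}$ mapping to these copies, then
\[
a_1g_1+\cdots+a_rg_r=fd_{k-1}=0,
\]
which contradicts (c) for $d_{k-1}$.
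\end{proof}

Proposition \ref{turnbacks} is axiom (3), and proposition \ref{growth} gives
axiom (1). Axiom (2) holds because $P_0=1$, while $\Hom(P_k,1)=0$ for $k>0$ by
proposition \ref{growth} and lemma \ref{homs}(2). Thus $P$ is a universal
projector of the form stated in theorem \ref{main}.

\subsection{The Euler Characteristic}
By proposition \ref{growth} the series $p=\sum_k(-1)^k[P_k]$ converges, and
$p\in1+I$. What remains is the routine check that contractibility gives
$pe_i=e_ip=0$.

Fix $q^jD$. Send a sum of shifted diagrams containing $r$ copies of $q^jD$ to
$\Z^r$, and send a map to its integer block between these copies. This is an
additive functor, because by lemma \ref{homs}(2) an endomorphism of $q^jD$
that factors through a different shifted diagram is zero. It takes the
delooped complex $P\otimes e_i$ to a bounded contractible complex of finitely
generated free abelian groups. The Euler characteristic of the latter is zero,
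and it is also the coefficient of $q^jD$ in $pe_i$. Hence $pe_i=0$, and
likewise $e_ip=0$. By \eqref{JW} we have $p=p_n$, which completes the proof of
theorem \ref{main}. \qed

\begin{remark}
The differentials and contractions are defined over $\Z[\alpha]$, so they pass
to any specialization of the ground ring, such as $\alpha=0$.

In \cite{CK} the Grothendieck group is defined using complexes in which both
the least and the greatest $q$-degree increase with $k$. Proposition
\ref{growth} gives the first condition, which is all that convergence
requires. For $n\geq2$ the second can be arranged by adding a contractible
summand $\id\colon q^{m_k}e_1\to q^{m_k}e_1$ in homological degrees $k,k+1$
for each $k\geq1$, where $m_1<m_2<\cdots$ and $m_k$ exceeds every $q$-degree
in $P_k$ and $P_{k+1}$.
\end{remark}

\end{document}
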